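\documentclass{article}

\usepackage{amsmath, amssymb, amsthm, enumitem}
\usepackage{indentfirst}

\theoremstyle{definition}
\newtheorem{propos}{Proposition}
\numberwithin{propos}{section}
\newtheorem{lemma}{Lemma}
\numberwithin{lemma}{section}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}

\DeclareMathOperator{\charac}{char}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\mult}{mult}
\newcommand{\pp}[2]{\langle #1\,|\,#2\rangle}
\newcommand{\ep}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}

\title{Characters of Feigin-Stoyanovsky subspaces of all types and partial fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The loop algebra of a parabolic nilradical, acting on the highest weight vector, generates a subspace in an integrable representation of an affine Lie algebra. We write the character of this subspace as a sum of explicit products, finitely many for each extremal weight. The algebra, the parabolic and the highest weight are arbitrary. For the Feigin-Stoyanovsky subspaces of $\widehat{\mathfrak{sp}_{2n}}$, and for a family of subspaces in type $A$, we sum the contribution of every extremal weight to a single product. We also prove that no other family of Feigin-Stoyanovsky type subspaces has this property.
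\end{abstract}

\section{Introduction}

We first define the subspaces and recall the formula that is to be extended.

Let $\hat L=\mathfrak n^-\oplus\mathfrak h\oplus\mathfrak n^+$ be an affine Lie algebra, twisted or not (see~\cite{kac}). It has simple roots $\alpha_0,\ldots,\alpha_\ell$, root lattice $Q$, Weyl group $W$ and minimal positive imaginary root $\delta$. We put $q=e^{-\delta}$ and fix an invariant form which is positive on real roots. Let $L(\lambda)$ be an integrable irreducible representation with highest weight vector $v_\lambda$. We assume that $k=(\delta,\lambda)$ is positive, since otherwise $\dim L(\lambda)=1$.

A {\it grading} is a nonzero homomorphism $\deg:Q\to\mathbb Z$ with $\deg\delta=0$. Let $\Gamma$ be the set of roots of positive degree. All of them are real. We study the space
$$V=\mathcal U(P)v_\lambda,\qquad P=\bigoplus_{\gamma\in\Gamma}\hat L_{-\gamma}.$$
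For an untwisted $\hat L$ the algebra $P$ is the loop algebra of a parabolic nilradical. If no real root has degree 0, then $V$ is a principal subspace in the sense of~\cite{fs}. The grading is {\it minuscule} if $\hat L$ is untwisted and all roots in $\Gamma$ have degree 1. Then $P$ is abelian and $V$ is known as a Feigin-Stoyanovsky type subspace~\cite{primc}.

Take $\hat L=\widehat{\mathfrak{sl}_n}$ with $\deg\alpha_1=1$ and $\deg\alpha_2=\ldots=\deg\alpha_{n-1}=0$. In this case Feigin, Jimbo, Loktev, Miwa and Mukhin~\cite{fjlmm} wrote $\charac V$ as a sum of exponents of extremal weights with explicit products as coefficients. Makhlin~\cite[Theorem 1.2]{mak} derived the same formula from Brion's theorem, the summands being contributions of the simple vertices of a polytope. We will give a formula of this kind for every $\hat L$ and every grading.

Our identities hold in the following field. Choose a $\mathbb Q$-linear injection $\hgt:Q\otimes\mathbb Q\to\mathbb R$ which is positive on simple roots. Let $K$ consist of the series $\sum c_\nu e^{-\nu}$ with $\nu\in Q\otimes\mathbb Q$ and $c_\nu\in\mathbb C$ that have finitely many terms with $\hgt\nu$ below any given bound. It is complete for the non-archimedean absolute value $|\sum c_\nu e^{-\nu}|=\max_{c_\nu\ne0}2^{-\hgt\nu}$, and it contains $e^{-\lambda}\charac V$.

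For $\gamma\in\Gamma$ put $\pi_\gamma(z)=1-z^{\deg\gamma}e^{-\gamma}$ and let $Z_\gamma\subset K$ be the set of its $\deg\gamma$ zeros. Each of these is $e^{\gamma/\deg\gamma}$ times a root of unity. Distinct roots in $\Gamma$ are not proportional, so the sets $Z_\gamma$ are disjoint. None of them contains 1. For $\mu\in W\lambda$ put
$$\Gamma_\mu=\{\gamma\in\Gamma:(\gamma,\mu)>0\}.$$
The real roots form finitely many classes modulo $\mathbb Z\delta$ and $k>0$. Hence any two sets $\Gamma_\mu$ differ by finitely many elements. Given $\nu\in W\lambda$, $\beta\in\Gamma_\nu$ and $\zeta\in Z_\beta$, set $\mu=s_\beta\nu$ and
$$\kappa(\nu,\beta,\zeta)=\frac1{\deg\beta}\prod_{\gamma\in\Gamma_\mu\setminus\Gamma_\nu}\pi_\gamma(\zeta)\prod_{\gamma\in\Gamma_\nu\setminus\Gamma_\mu,\ \gamma\ne\beta}\pi_\gamma(\zeta)^{-1}.$$

Consider a sequence $y=((\beta_1,\zeta_1),\ldots,(\beta_r,\zeta_r))$ with $r\ge0$, $\beta_i\in\Gamma$ and $\zeta_i\in Z_{\beta_i}$. Put $\mu_i=s_{\beta_i}\ldots s_{\beta_1}\lambda$. We call $y$ {\it good} if $(\beta_i,\mu_{i-1})>0$ for all $i$, and we say that it {\it ends} at $\mu_r$. With $\zeta_{r+1}=1$ define
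$$F_y=\prod_{\gamma\in\Gamma_{\mu_r}}\frac1{1-e^{-\gamma}}\ \prod_{i=1}^r\frac{\kappa(\mu_{i-1},\beta_i,\zeta_i)}{1-\zeta_i/\zeta_{i+1}}.$$

\begin{theorem}\label{main}
Let $\hat L$, the grading and $\lambda$ be arbitrary. Only finitely many good sequences end at a given $\mu\in W\lambda$. The sum $F_\mu$ of the corresponding $F_y$ satisfies $|F_\mu|\le1$, and
$$e^{-\lambda}\charac V=\sum_{\mu\in W\lambda}e^{\mu-\lambda}F_\mu.$$
\end{theorem}

For a minuscule grading $\zeta_i=e^{\beta_i}$. Also $(\beta,\gamma)\ge0$ for all $\beta,\gamma\in\Gamma$, so the sets $\Gamma_{\mu_i}$ decrease. With $\beta_{r+1}=0$ we get
\begin{equation}\label{minus}
F_y^{-1}=\prod_{\gamma\in\Gamma_{\mu_r}}(1-e^{-\gamma})\ \prod_{i=1}^r\Bigg((1-e^{\beta_i-\beta_{i+1}})\prod_{\substack{\gamma\in\Gamma_{\mu_{i-1}}\setminus\Gamma_{\mu_i}\\ \gamma\ne\beta_i}}(1-e^{\beta_i-\gamma})\Bigg).
\end{equation}
There is one factor for each element of $\Gamma_\lambda$. Thus in all types the summands have the shape of the simple vertex contributions in~\cite{mak}.

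We call $F_\mu$ the {\it contribution} of $\mu$. It is unchanged when $\lambda$ and $\mu$ are multiplied by a positive integer $j$, and it is determined by the characters for the weights $j\lambda$. Indeed, suppose that $\sum e^{j(\mu-\lambda)}G_\mu=0$ for all $j$, with the $|G_\mu|$ bounded. If some terms were nonzero, the one with the largest $|e^{\mu-\lambda}|$ would dominate for large $j$.

In~\cite{fjlmm,mak} each nonzero contribution is a single product when $\lambda$ is regular. The next two theorems show how far this extends. For an untwisted $\hat L$ with finite root system $\Phi$ we use the notation
$$\pp{\nu}{x}=\prod_{r\in\mathbb Z,\ x+rk<0}(1-e^{\nu+r\delta})=(q^{\lfloor x/k\rfloor+1}e^\nu;q)_\infty\qquad(\nu\in Q,\ x\in\mathbb R),$$
$$\Delta_\mu=\prod_{\gamma\text{ root},\ (\gamma,\mu)<0}(1-e^\gamma)^{\mult\gamma}=(q;q)_\infty^\ell\prod_{\alpha\in\Phi}\pp{\alpha}{(\alpha,\mu)}.$$
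In types $A$ and $C$ we write $\Phi$ in the usual coordinates $\ep_1,\ldots,\ep_n$, with $\sum\ep_i=0$ in type $A$. These need not be compatible with the choice of simple roots. From here on $\lambda_i=(\ep_i,\lambda)$ and $\mu_i=(\ep_i,\mu)$.

\begin{theorem}\label{product}
The following holds for every $\lambda$ and every $\mu\in W\lambda$.

(A) Let $\hat L=\widehat{\mathfrak{sl}_n}$, $1\le p\le n$ and $\deg(\ep_i-\ep_j)=\sgn(p-i)-\sgn(p-j)$. Then
$$F_\mu=\frac{\prod_{i<p}\prod_{j=1}^n\pp{\ep_i-\ep_j}{\lambda_i-\mu_j}\ \prod_{j>p}\prod_{i=1}^n\pp{\ep_i-\ep_j}{\mu_i-\lambda_j}}{\Delta_\mu\prod_{i<p<j}\pp{\ep_i-\ep_j}{\lambda_i-\lambda_j}}.$$

(C) Let $\hat L=\widehat{\mathfrak{sp}_{2n}}$ and $\deg(\ep_i+\ep_j)=1$ for all $i,j$. Then
$$F_\mu=\frac{\prod_{i,j=1}^n\pp{\ep_i-\ep_j}{\lambda_i-\mu_j}\pp{\ep_i+\ep_j}{\lambda_i+\mu_j}}{\Delta_\mu\prod_{i<j}\pp{\ep_i+\ep_j}{\lambda_i+\lambda_j}}.$$
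\end{theorem}

We say that $F_\mu$ {\it factorizes} if $F_\mu\prod_{\gamma\in\Gamma_\mu}(1-e^{-\gamma})$ is a constant times a monomial times a finite product of integer powers of binomials $1-e^\nu$.

\begin{theorem}\label{class}
For a minuscule grading the following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item All contributions factorize for all $\lambda$.
\item All contributions factorize for the basic weight $\lambda=\Lambda_0$.
\item The grading is that of case (A) with $p\in\{1,n\}$, or that of case (C).
\end{enumerate}
\end{theorem}

For non-minuscule gradings outside case (A) we do not decide whether the contributions factorize.

Case (A) with $p=1$ and $\lambda$ regular is the formula of~\cite{fjlmm,mak}. Its numerator appears in~\cite[Section 2.4]{fjlmm}, and it suggested the form of Theorem~\ref{product}. For singular $\lambda$ the contributions are left as sums in~\cite[Section 5]{mak}, and (A) evaluates them. Product formulas for principal subspaces of $\widehat{\mathfrak{sl}_3}$ (the case $n=3$, $p=2$) are due to~\cite{ffjmm}. A sum of products for the vacuum principal subspaces of $\widehat{\mathfrak{sl}_n}$ was found in~\cite{fjm}. In case (C) monomial bases were constructed in~\cite{bpt}, and for $n=2$ Jerkovi\'c~\cite{jer} obtained recurrences for the characters and solved them at level 1. For vacuum weights the terms in (C) have the form of those in Milne's $C_n$ Rogers-Selberg identity, see~\cite{bw}. Formulas of a different, fermionic, kind are given in~\cite{aks,trup}.

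The arguments of~\cite{fjlmm,mak} go through a monomial basis, and ours uses none. We approximate $V$ by Demazure modules, in the spirit of the fixed point picture of~\cite{fs}, and let the grading introduce a variable $z$. Up to an explicit product, $F_\mu$ is a rational function of $z$. It has simple poles, and the residues are contributions of other extremal weights. Partial fractions then determine it. Residue relations of this sort are known from~\cite{kk,gkv}, and the idea of recovering fixed point contributions from residues is that of Givental's recursion, see~\cite{gl}.

\section{Demazure's formula}

Let $\cB\subset\mathbb C(Q)$ be the subring generated by the fractions $(1-e^\gamma)^{-1}$, where $\gamma$ is a real root of either sign. For a real root $\beta$ let $\cA_\beta$ be obtained from $\mathbb C[Q]$ by inverting $1-e^\gamma$ for all real roots $\gamma\ne\pm\beta$. The group $W$ preserves $\cB$, and $w\cA_\beta=\cA_{w\beta}$.

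For $w\in W$ let $V_w=\mathcal U(\mathfrak n^+)v_{w\lambda}$ be the Demazure module generated by an extremal vector of weight $w\lambda$. It contains $v_{u\lambda}$ for all $u\le w$ in the Bruhat order.

\begin{theorem}[Kumar~\cite{kum}, Mathieu~\cite{mat}]
If $w=s_{i_1}\ldots s_{i_l}$ is reduced, then
$$\charac V_w=D_{i_1}\ldots D_{i_l}e^\lambda,\qquad D_i=\frac1{1-e^{-\alpha_i}}+\frac1{1-e^{\alpha_i}}s_i.$$
\end{theorem}

Expand $D_{i_1}\ldots D_{i_l}$ into $2^l$ terms $fu$ with $f\in\cB$ and $u\le w$. Let $c_\mu$ be the sum of the $f$ over the terms with $u\lambda=\mu$, so that $\charac V_w=\sum c_\mu e^\mu$. Adding a simple reflection $s=s_\alpha$ on the left of the word replaces $c_\mu$ by
\begin{equation}\label{step}
c'_\mu=\frac{c_\mu}{1-e^{-\alpha}}+\frac{s(c_{s\mu})}{1-e^\alpha}.
\end{equation}
Denote by $I(\mu)$ the finite set of positive roots $\gamma$ with $(\gamma,\mu)<0$. They are all real.

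\begin{propos}\label{coef}
~

(a) For a real root $\beta$, both $(1-e^{-\beta})c_\mu$ and $c_\mu+c_{s_\beta\mu}$ lie in $\cA_\beta$.

(b) The function $h_\mu=c_\mu\prod_{\gamma\in I(\mu)}(1-e^\gamma)$ lies in $\cB$.
\end{propos}
\begin{proof}
Both claims hold for the empty word. We check that~(\ref{step}) preserves them.

(a) If $\beta\ne\pm\alpha$, the denominators in~(\ref{step}) are invertible in $\cA_\beta$. It suffices to apply the hypothesis to the pairs $(\beta,\mu)$ and $(s\beta,s\mu)$.

It remains to treat $\beta=\alpha$. Put $x=1-e^{-\alpha}$. For $f\in\cA_\alpha$ we have $f-s(f)\in x\cA_\alpha$, and so
$$f/x+s(f/x)=(f-s(f))/x+s(f)\in\cA_\alpha.$$
Therefore each of the three summands in
$$xc'_\mu=(c_\mu+c_{s\mu})-(c_{s\mu}+s(c_{s\mu}))+x\,s(c_{s\mu})$$
lies in $\cA_\alpha$. Since $c'_{s\mu}=s(c'_\mu)$, the same remark gives $c'_\mu+c'_{s\mu}\in\cA_\alpha$.

(b) If $(\alpha,\mu)<0$, then $I(\mu)=sI(s\mu)\sqcup\{\alpha\}$. If $(\alpha,\mu)=0$, then $I(\mu)=sI(s\mu)$. If $(\alpha,\mu)>0$, then $I(\mu)\sqcup\{-\alpha\}=sI(s\mu)$. Hence
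$$h'_\mu=\frac{h_\mu}{1-e^{-\alpha}}+\frac{s(h_{s\mu})}{g},$$
where $g$ is respectively $1$, $1-e^\alpha$ or $(1-e^\alpha)(1-e^{-\alpha})$.
\end{proof}

For $f\in\mathbb C(Q)$ let $f(z)\in K(z)$ be the result of the substitution $e^{-\nu}\mapsto z^{\deg\nu}e^{-\nu}$. Thus $f(1)=f$. If $\beta\in\Gamma$ and $f\in\cA_\beta$, then $f(z)$ has no poles in $Z_\beta$. Membership in $\cB$ has the following consequence.

\begin{lemma}\label{frac}
Let $f\in\cB$. Then $|f|\le1$, the function $f(z)$ is regular at $0$ and $\infty$, and its poles lie in $\bigcup_{\beta\in\Gamma}Z_\beta$. If the poles $\zeta$ are simple, then
$$f(z)=f(0)+\sum_\zeta\frac{a_\zeta}{1-\zeta/z}\qquad\text{with all }|a_\zeta|\le1.$$
\end{lemma}
\begin{proof}
The first three claims hold for the generators of $\cB$ and pass to sums and products. The expansion follows from them, so only the bound needs a proof.

Fix a pole $\zeta$. The Gauss norm $\|\sum b_jz^j\|=\max|b_j||\zeta|^j$ extends to a multiplicative non-archimedean norm on $K(z)$. We have $\|1-z^{-\deg\gamma}e^\gamma\|\ge1$ for every real root $\gamma$, hence $\|f(z)\|\le1$. Write
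$$(1-\zeta/z)f(z)=g(z)\Big/\prod_{\zeta'\ne\zeta}(z-\zeta'),$$
where $\zeta'$ runs over the other poles and $g$ is a Laurent polynomial. Then $|g(\zeta)|\le\|g\|$. Since $\zeta$ and $\zeta'$ are distinct one-term series, $|\zeta-\zeta'|=\max(|\zeta|,|\zeta'|)=\|z-\zeta'\|$. So $|a_\zeta|\le\|(1-\zeta/z)f(z)\|\le1$.
\end{proof}

\section{The functions $H_\mu$}

In this section we pass from Demazure modules to $V$ and prove Theorem~\ref{main}. We write $[S]$ for 1 or 0 according as the statement $S$ is true or false.

The translations in $W$ form a lattice of rank $\ell$ (see~\cite[\S6.5]{kac}). Hence there are $\tau\in W$ and an integer $N\ge1$ with
$$\tau\gamma=\gamma-N\deg(\gamma)\delta\qquad\text{for all }\gamma\in Q.$$
The positive roots $\gamma$ with $\tau^m\gamma<0$ lie in $\Gamma$. As $m$ grows, they exhaust the positive roots in $\Gamma$. Let $V^m$ be the image of $V_{\tau^m}$ under a lift of $\tau^{-m}$. By the Poincar\'e-Birkhoff-Witt theorem,
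$$V^m=\mathcal U(\tau^{-m}\mathfrak n^+\cap\mathfrak n^-)v_\lambda,\qquad V=\mathcal U(P\cap\mathfrak n^-)v_\lambda.$$
So $V$ is the increasing union of the $V^m$.

Take the coefficients $c_\mu$ for a reduced word of $\tau^m$ and put $F^m_\mu=\tau^{-m}(c_{\tau^m\mu})$. Then
\begin{equation}\label{finite}
e^{-\lambda}\charac V^m=\sum_{\mu\in W\lambda}e^{\mu-\lambda}F^m_\mu.
\end{equation}
We also put
$$\Gamma^m_\mu=\{\gamma\in\Gamma_\mu:\tau^m\gamma<0\},\qquad H^m_\mu=F^m_\mu\prod_{\gamma\in\Gamma^m_\mu}(1-e^{-\gamma}).$$

\begin{propos}\label{prop}
~

(a) If $\deg(\lambda-\mu)<0$, then $F^m_\mu=0$.

(b) Both $F^m_\mu$ and $H^m_\mu$ lie in $\cB$.

(c) The poles of $F^m_\mu(z)$ are simple. For $\beta\in\Gamma$ the sum $F^m_\mu(z)+F^m_{s_\beta\mu}(z)$ has no poles in $Z_\beta$.

(d) $H^m_\mu(0)=[\mu=\lambda]$.
\end{propos}
\begin{proof}
(a) If $F^m_\mu\ne0$, then $\tau^m\mu=u\lambda$ with $u\le\tau^m$. So $\mu$ is a weight of $V^m\subset V$.

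(b) For $\gamma\in\Gamma^m_\mu$ the root $-\tau^m\gamma$ lies in $I(\tau^m\mu)$. Hence $\tau^m(H^m_\mu)$ is $h_{\tau^m\mu}$ times some generators of $\cB$, and Proposition~\ref{coef}(b) applies.

(c) This is Proposition~\ref{coef}(a) transported by $\tau^{-m}$.

(d) Clearly $H^m_\mu(0)=F^m_\mu(0)$. Let $\tau^m=s_{i_1}\ldots s_{i_l}$ be the chosen word and put $\gamma_j=-\tau^{-m}s_{i_1}\ldots s_{i_{j-1}}\alpha_{i_j}$. Then $\gamma_j>0$ and $\tau^m\gamma_j<0$, so $\gamma_j\in\Gamma$. The term of the expansion which takes the reflection from every $D_{i_j}$ contributes $\prod_j(1-e^{-\gamma_j})^{-1}$ to $F^m_\lambda$. Its value at $z=0$ is 1. In any other term let $j$ be the first place where the reflection is not taken. That term has the factor $(1-e^{\gamma_j})^{-1}$, which vanishes at $z=0$. Its other factors are regular there.
\end{proof}

Now define $H_\mu(z)\in K(z)$ to be zero if $\deg(\lambda-\mu)<0$, and otherwise by
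\begin{equation}\label{rec}
H_\mu(z)=[\mu=\lambda]+\sum_{\beta\in\Gamma,\ (\beta,\mu)<0}\ \sum_{\zeta\in Z_\beta}\frac{\kappa(s_\beta\mu,\beta,\zeta)\,H_{s_\beta\mu}(\zeta)}{1-\zeta/z}.
\end{equation}
This is a valid recursion. For $\beta$ in the sum, the integer
$$\deg(\lambda-s_\beta\mu)=\deg(\lambda-\mu)+\frac{2(\beta,\mu)}{(\beta,\beta)}\deg\beta$$
is less than $\deg(\lambda-\mu)$, and it is nonnegative for only finitely many $\beta$. Also $H_{s_\beta\mu}$ has no poles in $Z_\beta$, because $(\beta,s_\beta\mu)>0$.

The same count shows that finitely many good sequences end at $\mu$. Put $E_\mu(z)=\prod_{\gamma\in\Gamma_\mu}\pi_\gamma(z)$, which converges for all $z\in K$. Iterating~(\ref{rec}) gives
$$F_\mu=H_\mu(1)/E_\mu(1).$$

\begin{propos}\label{limit}
Suppose that $z\in K\setminus\{0\}$ lies in no $Z_\beta$ with $(\beta,\mu)<0$. Then $H^m_\mu(z)$ is defined for large $m$ and tends to $H_\mu(z)$.
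\end{propos}
\begin{proof}
We use induction on $\deg(\lambda-\mu)$. Negative values are covered by Proposition~\ref{prop}(a). By that proposition and Lemma~\ref{frac},
$$H^m_\mu(z)=[\mu=\lambda]+\sum_{\beta\in\Gamma}\sum_{\zeta\in Z_\beta}\frac{a^m_\zeta}{1-\zeta/z},\qquad|a^m_\zeta|\le1,$$
with finitely many nonzero terms. There are three kinds of $\beta$.
\begin{enumerate}
\item $(\beta,\mu)=0$. Then $s_\beta\mu=\mu$, and Proposition~\ref{prop}(c) gives $a^m_\zeta=0$.
\item $(\beta,\mu)>0$. If $\beta\in\Gamma^m_\mu$, the factor $\pi_\beta(z)$ removes the pole. Otherwise $\tau^m\beta>0$, so $\hgt\beta>mN\deg\beta\hgt\delta$ and $|\zeta|>|q|^{-m}$. For large $m$ the sum of all these terms therefore has absolute value at most $|z||q|^m$, which tends to 0.
\item $(\beta,\mu)<0$. Put $\nu=s_\beta\mu$. The residues of $F^m_\mu$ and $F^m_\nu$ at $\zeta$ are opposite. So $a^m_\zeta=0$ unless $\deg(\lambda-\nu)\ge0$, which leaves a finite set of $\beta$ independent of $m$. For these $\beta$ and large $m$ we have $\beta\in\Gamma^m_\nu$. The value of $(1-\zeta/z)/\pi_\beta(z)$ at $\zeta$ is $-1/\deg\beta$, and so
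\begin{equation}\label{res}
a^m_\zeta=\frac1{\deg\beta}\cdot\frac{\prod_{\gamma\in\Gamma^m_\mu}\pi_\gamma(\zeta)}{\prod_{\gamma\in\Gamma^m_\nu\setminus\{\beta\}}\pi_\gamma(\zeta)}\,H^m_\nu(\zeta).
\end{equation}
For large $m$ the coefficient of $H^m_\nu(\zeta)$ here equals $\kappa(\nu,\beta,\zeta)$. By induction $H^m_\nu(\zeta)$ tends to $H_\nu(\zeta)$.
\end{enumerate}
The limit is thus the right-hand side of~(\ref{rec}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Proposition~\ref{limit} with $z=1$ gives $F^m_\mu\to F_\mu$. We have $|F^m_\mu|\le1$ by Lemma~\ref{frac}, hence $|F_\mu|\le1$. Only finitely many $\mu\in W\lambda$ have $\hgt(\lambda-\mu)$ below a given bound. We may therefore pass to the limit in~(\ref{finite}) term by term. The left-hand side tends to $e^{-\lambda}\charac V$, since the weight spaces are finite dimensional.
\end{proof}

The recursion also gives a way to verify a proposed answer.

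\begin{propos}\label{crit}
Let $\tilde H_\mu(z)\in K(z)$ be given for $\mu\in W\lambda$, and put $G_\mu=\tilde H_\mu/E_\mu$. Suppose that
\begin{enumerate}[label=(\roman*)]
\item $\tilde H_\mu=0$ when $\deg(\lambda-\mu)<0$;
\item $\tilde H_\mu$ is regular at $\infty$, and its nonzero poles are simple and lie in the sets $Z_\beta$ with $(\beta,\mu)<0$;
\item $\pi_\beta G_\mu$ and $\pi_\beta G_{s_\beta\mu}$ take opposite values on $Z_\beta$ whenever $\beta\in\Gamma$ and $(\beta,\mu)<0$;
\item $\tilde H_\mu$ is regular at 0 with value $[\mu=\lambda]$.
\end{enumerate}
Then $F_\mu=G_\mu(1)$ for all $\mu$.
\end{propos}
\begin{proof}
Expand $\tilde H_\mu$ in partial fractions using (ii) and (iv). Find the coefficients from (iii) as in~(\ref{res}). The result is~(\ref{rec}), so $\tilde H_\mu=H_\mu$ by (i) and induction.
\end{proof}

\section{Computation of the contributions in types $A$ and $C$}

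We prove both parts of Theorem~\ref{product} together by checking the conditions of Proposition~\ref{crit}.

Let $M=\{\ep_i:i<p\}\cup\{-\ep_j:j>p\}$ in case (A), and let $M=\{\ep_1,\ldots,\ep_n\}$ in case (C). This is a basis of the span of $\Phi$. The orbit $W\ep_i$ consists of all $\ep_j+r\delta$ in case (A) and of all $\pm\ep_j+r\delta$ in case (C), where $r\in\mathbb Z$. Call $\beta\in\Gamma$ {\it double} if $\beta=b+b'+r\delta$ with distinct $b,b'\in M$. Both claimed formulas read $F_\mu=U_\mu/(\Delta_\mu R)$, where
$$U_\mu=\prod_{b\in M}\ \prod_{\substack{a\in-Wb\\(a,\mu)+(b,\lambda)<0}}(1-e^{a+b}),\qquad R=\prod_{\beta\text{ double},\ (\beta,\lambda)<0}(1-e^\beta).$$
Let $G_\mu(z)$ be obtained from $U_\mu/(\Delta_\mu R)$ by substituting $z^{\deg\nu}e^{-\nu}$ for $e^{-\nu}$ in each factor. Put $\tilde H_\mu=G_\mu E_\mu$.

By inspection, the sums $a+b$ with $b\in M$ and $a\in-Wb$ are the following. Each element of $\mathbb Z\delta$ occurs $\ell$ times. Each double root occurs twice. Each other real root of nonnegative degree occurs once. We say that $\beta\in\Gamma$ {\it involves} $b$ if it is such a sum $a+b$. For $b\in M$ one has $s_\beta b=b-\beta$ if $\beta$ involves $b$, and $s_\beta b=b$ otherwise.

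Put $d_b=(b,\lambda-\mu)$ and call $\mu$ {\it admissible} if $d_b\ge0$ for all $b\in M$. If $d_b<0$, the factor of $U_\mu$ with $a=-b$ is zero, so $G_\mu=0$. The number $\deg(\lambda-\mu)$ is a positive multiple of $\sum_b d_b$. This proves (i).

Let $\mu$ be admissible. The factors $1-e^\gamma$ of $\Delta_\mu$ with $\deg\gamma<0$ cancel against $E_\mu$. The factors of degree zero in $U_\mu$ and $\Delta_\mu$ cancel up to a finite product $g_\mu\ne0$, and $g_\lambda=1$. Thus
\begin{equation}\label{prod}
\tilde H_\mu(z)=g_\mu\prod_{\beta\in\Gamma}(1-z^{-\deg\beta}e^\beta)^{-n_\beta}.
\end{equation}
Write $x=(\beta,\mu)$. If $\beta$ involves only $b$, then
$$n_\beta=[x<0]-[x+d_b<0].$$
If $\beta$ is double and involves $b$ and $b'$, then $(\beta,\lambda)=x+d_b+d_{b'}$ and
$$n_\beta=\big([x<0]-[x+d_b<0]\big)-\big([x+d_{b'}<0]-[x+d_b+d_{b'}<0]\big).$$
Each difference of two brackets here is 0 or 1. So $n_\beta\le1$, and equality forces $x<0\le x+d_b$ for every $b$ involved in $\beta$. Only finitely many $n_\beta$ are nonzero. This proves (ii).

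\begin{propos}
Condition (iii) holds.
\end{propos}
\begin{proof}
Let $x=(\beta,\mu)<0$ and $\nu=s_\beta\mu$. Passing from $\mu$ to $\nu$ adds $x$ to $d_b$ if $\beta$ involves $b$, and leaves the other $d_b$ unchanged.

Suppose that $\nu$ is not admissible, so $G_\nu=0$. Then either $\mu$ is not admissible, or $x+d_b<0$ for some involved $b$ and $n_\beta\le0$. In both cases $G_\mu$ has no poles in $Z_\beta$, and the two values in (iii) are zero.

Suppose that $\nu$ is admissible. Then $x+d_b\ge0$ for the involved $b$, and $\mu$ is admissible too. If $\beta$ is double, it follows that $(\beta,\lambda)\ge0$. So $1-e^\beta$ is not a factor of $R$, and $R$ does not vanish at any $\zeta\in Z_\beta$.

At $z=\zeta$ the substitution sends $e^\beta$ to 1. The bijection $a\mapsto s_\beta a$ matches the factors of $U_\mu$ with those of $U_\nu$, and $s_\beta a-a\in\mathbb Z\beta$. Hence $U_\mu$ and $U_\nu$ agree at $\zeta$. In the same way $\Delta_\mu/(1-e^\beta)$ and $\Delta_\nu/(1-e^{-\beta})$ take the same value at $\zeta$, and it is nonzero. It remains to note that $(1-e^{-\beta})/(1-e^\beta)=-e^{-\beta}$ is sent to $-1$.
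\end{proof}

\begin{propos}
Condition (iv) holds.
\end{propos}
\begin{proof}
We have $\tilde H_\lambda=1$. Let $\mu\ne\lambda$ be admissible. Then some $d_b$ is positive. Indeed, otherwise $\lambda-\mu$ is a nonzero multiple of $\delta$, which contradicts $(\mu,\mu)=(\lambda,\lambda)$. By~(\ref{prod}) the order of $\tilde H_\mu$ at 0 is $\sum n_\beta\deg\beta$. We must show that it is positive.

For $b\in M$ and $t\in\mathbb R$ let $\phi_b(t)$ be the number of points of $t+k\mathbb Z$ in the interval $((b,\mu),(b,\lambda)]$. This is a nonnegative $k$-periodic step function, continuous from the left. It is identically zero only if $d_b=0$. Let $\alpha=a+b\in\Phi$ have positive degree, with $b\in M$ and $a=\pm\ep_j$. The formulas for $n_\beta$ give
\begin{equation}\label{sum}
\sum_{r\in\mathbb Z}n_{\alpha+r\delta}=\phi_b(-(a,\mu))-[\alpha\text{ is double}]\,\phi_b(-(a,\lambda)).
\end{equation}

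For a subset $M'\subset M$ put
$$\phi=\sum_{b\in M'}\phi_b,\qquad J=\sum_{b\in M'}\big(\phi((b,\lambda))-\phi((b,\mu))\big).$$
The difference $\phi(t)-\phi(t+0)$ is the number of $b\in M'$ with $(b,\lambda)\equiv t$ minus the number with $(b,\mu)\equiv t$, the congruences being modulo $k$. Summing around the circle, we get
$$J=\sum_{t\in\mathbb R/k\mathbb Z}\phi(t)\big(\phi(t)-\phi(t+0)\big)=\frac12\sum_{t\in\mathbb R/k\mathbb Z}\big(\phi(t)-\phi(t+0)\big)^2.$$
So $J\ge0$, with equality only for constant $\phi$. Consequently
\begin{equation}\label{pos}
J+\phi(t)>0\text{ for every }t,\text{ unless }d_b=0\text{ for all }b\in M'.
\end{equation}

{\it Case (A).} For $i<j$ we have $\deg(\ep_i-\ep_j)=[i<p\le j]+[i\le p<j]$. The order splits accordingly into two sums. Take $M'=\{\ep_i:i<p\}$. By~(\ref{sum}) the first sum equals
$$\sum_{j\ge p}\phi(\mu_j)-\sum_{j>p}\phi(\lambda_j).$$
The multisets $\{\mu_j\}$ and $\{\lambda_j\}$, $1\le j\le n$, agree modulo $k$, because $\mu\in W\lambda$. Hence this sum is $J+\phi(\lambda_p)$. In the same way, with $M'=\{-\ep_j:j>p\}$ the second sum is $J+\phi(-\lambda_p)$. Both are nonnegative, and by~(\ref{pos}) at least one is positive.

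{\it Case (C).} Take $M'=M$ and write $\phi_i=\phi_{\ep_i}$. Apply~(\ref{sum}) to each $\ep_i+\ep_j$ with $i\ne j$ in both possible ways, and to each $2\ep_i$. Twice the order equals
$$\sum_{i,j=1}^n\big(\phi_i(-\mu_j)-\phi_i(-\lambda_j)\big)+\sum_{i=1}^n\big(\phi_i(-\mu_i)+\phi_i(-\lambda_i)\big).$$
The multisets $\{\pm\mu_j\}$ and $\{\pm\lambda_j\}$ agree modulo $k$, so the first sum is $J$. The $i$-th term of the second sum counts the multiples of $k$ in $(2\mu_i,\mu_i+\lambda_i]\cup(\mu_i+\lambda_i,2\lambda_i]$. It is therefore $\phi_i(0)+\phi_i(k/2)$. The total is $J+\phi(0)+\phi(k/2)$, which is positive by~(\ref{pos}).
\end{proof}

Theorem~\ref{product} now follows from Proposition~\ref{crit}.

\section{Gradings without a product formula}

It remains to prove Theorem~\ref{class}. Formula~(\ref{prod}) shows that (c) implies (a), and (a) trivially implies (b). For each of the other minuscule gradings we will find a contribution for $\lambda=\Lambda_0$ that does not factorize.

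Since $\Lambda_0$ is fixed by the finite Weyl group, we may assume that the roots of degree 1 in $\Phi$ are positive. Then one of $\alpha_1,\ldots,\alpha_\ell$ has degree 1. We call it the marked root. It is long, and the others have degree 0. Normalize long roots to have square 2, so that $k=1$. An extremal weight $\mu$ is determined by its projection $-\eta$ to the span of $\Phi$, where $\eta$ runs over the coroot lattice. For $\alpha\in\Phi$ of degree 1, the root $\alpha+r\delta$ lies in $\Gamma_\mu$ exactly when $r>(\alpha,\eta)$. The reflection in this root adds $(r-(\alpha,\eta))\alpha^\vee$ to $\eta$.

We begin with $\widehat{\mathfrak{so}_{n+2}}$, $n\ge3$, with the first simple root marked. The roots of degree 1 in $\Phi$ are $\ep_0+\xi$, where $\xi$ runs over the $n$ weights of the vector representation of $\mathfrak{so}_n$. These weights are $\pm\ep_1,\ldots,\pm\ep_{\lfloor n/2\rfloor}$, and also 0 if $n$ is odd. Put $x_\xi=e^\xi$ and $u=e^{\ep_0+\delta}$. Let $H=H_\mu(1)$ for the weight $\mu$ with $\eta=2\ep_0$.

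\begin{propos}\label{grass}
Expanded as a power series in $u$ and $q$,
$$(1-q)H=\sum_{a\ge b\ge0}u^{a-b}q^b\,s_{(a,b)}(x),$$
where $s_{(a,b)}$ is the Schur polynomial in the $n$ variables $x_\xi$.
\end{propos}
\begin{proof}
Each step of a good sequence increases $(\ep_0,\eta)$ by a positive integer. So the good sequences ending at $\mu$ correspond to the weights $\xi$. For $\xi\ne0$ the roots are $\beta_1=\ep_0-\xi+\delta$ and $\beta_2=\ep_0+\xi+\delta$. For $\xi=0$ there is one root $\beta_1=\ep_0+\delta$.

Let $\xi\ne0$. The first step removes from $\Gamma_\lambda$ the roots $\beta_1$, $\beta_1+\delta$ and $\ep_0+\xi'+\delta$ with $\xi'\ne\pm\xi$. The second removes $\beta_2$, $\beta_2+\delta$ and $\ep_0+\xi'+2\delta$ with $\xi'\ne\pm\xi$. We apply~(\ref{minus}) and replace $\xi'$ by $-\xi'$. The corresponding term of $H$ is the inverse of
$$(1-q)^2(1-x_\xi^{-2})(1-ux_\xi)\prod_{\xi'\ne\pm\xi}(1-x_{\xi'}/x_\xi)(1-qx_\xi x_{\xi'}).$$
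For $\xi=0$ the single step removes all $\ep_0+\xi'+\delta$ and $\ep_0+\xi'+2\delta$. The term is the inverse of $(1-q)(1-u)\prod_{\xi'\ne0}(1-x_{\xi'})(1-qx_{\xi'})$. Both cases are covered by the formula
$$(1-q)H=\sum_\xi\frac{1-qx_\xi^2}{(1-ux_\xi)\prod_{\xi'}(1-qx_\xi x_{\xi'})}\prod_{\xi'\ne\xi}\frac1{1-x_{\xi'}/x_\xi}.$$
For $a\ge0$ the sum $\sum_\xi x_\xi^a\prod_{\xi'\ne\xi}(1-x_{\xi'}/x_\xi)^{-1}$ is the complete symmetric polynomial $h_a(x)$. Hence the coefficient of $u^{a-b}q^b$ is $h_ah_b-h_{a+1}h_{b-1}=s_{(a,b)}$.
\end{proof}

\begin{propos}\label{quadric}
If $n\ge4$, this contribution $F_\mu$ does not factorize.
\end{propos}
\begin{proof}
By the branching rule from $GL_{n+1}$ to $GL_n$, the series in Proposition~\ref{grass} is the character of the Pl\"ucker coordinate ring of the Grassmannian $\mathrm{Gr}(2,n+1)$. The generators have weights $ux_\xi$ and $qx_\xi x_{\xi'}$, where $\{\xi,\xi'\}$ runs over the two-element sets. Therefore
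$$\Theta=(1-q)H\prod_\xi(1-ux_\xi)\prod_{\{\xi,\xi'\}}(1-qx_\xi x_{\xi'})$$
is a Laurent polynomial.

Set all $x_\xi=1$ and $u=q=t$. The character becomes the ordinary Hilbert series. By Weyl's dimension formula its coefficient of $t^a$ is $\frac1{a+1}\binom{a+n}{n}\binom{a+n-1}{n-1}$. This is a polynomial in $a$ of degree $2n-2$ which vanishes at $-1,\ldots,-n$. So the series is $g(t)/(1-t)^{2n-1}$, where $g$ is a polynomial of degree at most $n-2$ with
$$g(0)=1,\qquad g'(0)=\binom{n+1}2-(2n-1)=\binom{n-1}2.$$
For $n\ge4$ we have $g'(0)>n-2$, so $g$ has a root off the unit circle. The specialization of $\Theta$ is $g(t)$ times a power of $1-t$.

Suppose that $F_\mu$ factorizes. Then $\Theta$ divides a product of binomials $1-e^\nu$. By unique factorization it is a unit times a product of terms $1-ce^\nu$, each $c$ being a root of unity. All nonzero roots of its specialization then lie on the unit circle. This is a contradiction.
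\end{proof}

For $n=3$ the same computation gives $\Theta=1-qu$, in agreement with case (C) for $\mathfrak{so}_5=\mathfrak{sp}_4$.

\begin{proof}[Proof of Theorem~\ref{class}]
We use Bourbaki's numbering. For a minuscule grading not listed in (c), the Dynkin diagram of $\Phi$ has a subdiagram $S$ which is that of $\mathfrak{so}_{n+2}$, $n\ge4$, with the marked node as its first node:
\begin{center}
\begin{tabular}{c|cccccc}
$\Phi$&$A_\ell$&$B_\ell,\ \ell\ge3$&$D_\ell$&$D_\ell$&$E_6$&$E_7$\\
marked node&$2,\ldots,\ell-1$&$1$&$1$&$\ell-1,\ \ell$&$1,\ 6$&$7$\\
\hline
$S$&$A_3=D_3$&$B_\ell$&$D_\ell$&$D_4$&$D_5$&$D_6$
\end{tabular}
\end{center}
Let $\Phi_S\subset\Phi$ be the corresponding subsystem. Take the element $\eta=2\ep_0$ of its coroot lattice. Let $H$ and $H_S$ be the functions $H_\mu(1)$ attached to this $\eta$ for $\Phi$ and for $\Phi_S$.

Every step of a good sequence adds a positive multiple of a positive coroot. So the good sequences ending at $\eta$ are the same for $\Phi$ and $\Phi_S$. By~(\ref{minus}), their terms in $H$ and $H_S$ differ only by factors $(1-e^{\beta_i-\alpha-r\delta})^{-1}$ with $\alpha$ a positive root outside $\Phi_S$. Keep $q$ and the $e^{-\alpha_j}$ with $j\in S$ fixed, multiply the other $e^{-\alpha_j}$, $1\le j\le\ell$, by $t$, and let $t\to0$. The extra factors tend to 1, so $H$ tends to $H_S$, which is nonzero.

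Under this scaling each binomial either is unchanged or has a monomial as its leading term. If the contribution for $\Phi$ factorized, the one for $\Phi_S$ would factorize too. This contradicts Proposition~\ref{quadric}. Hence (b) implies (c).
\end{proof}

\end{document}
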